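\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\OO{\mathscr{O}}
\def\bz{\mathbf{z}}
\def\half{\tfrac12}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Gluing symmetric powers of surfaces by an averaged maximum}
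\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shende and Zhou showed that the Fukaya categories of the symmetric powers of a surface form an open 2d topological field theory, by finding sectorial covers whose \v{C}ech diagrams are bar constructions. We give a shorter proof. The K\"ahler potential and the boundary of the sector are each given by one closed formula, an averaged maximum, and the key property of each follows by exchanging two points.
\end{abstract}

\section{Introduction}

Heegaard Floer homology is Lagrangian Floer homology in a symmetric power of a surface \cite{OS}. Its bordered version \cite{LOT} attaches an algebra to a surface, and Auroux interpreted this algebra through partially wrapped Fukaya categories of symmetric powers \cite{Auroux}. The effect of cutting the surface along an interval was worked out algebraically in \cite{DM,DLM,MR}. Shende and Zhou \cite{SZ} recently explained it geometrically, as an instance of sectorial descent \cite{GPS2}. In this article we prove their theorem more simply. We first recall its setting.

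\begin{definition}[\cite{SZ}]
An object of the topological category $\OO$ is an oriented surface of finite type with no compact component and no compact boundary component. We call its boundary components \emph{sides}. A morphism is a proper oriented embedding that takes each side onto a side or into the interior. Disjoint union makes $\OO$ symmetric monoidal.
\end{definition}

As in \cite{SZ}, one may replace each surface by a compact truncation. Its boundary consists of the truncated sides and a remainder, the \emph{rim}, and morphisms take rim to rim. Families of surfaces are understood in this compact sense.

\begin{definition}[\cite{SZ}]
A \emph{gluing configuration} is a cover $\Sigma=\Sigma_L\cup\Sigma_R$ by morphisms of $\OO$, whose overlap is a union of strips $A=\coprod T^*[-1,1]$, with $\Sigma_L\setminus A$ on their left and $\Sigma_R\setminus A$ on their right. Order-preserving embeddings of intervals make $A$ an algebra and $\Sigma_L,\Sigma_R$ modules. A symmetric monoidal functor $\mathcal F$ on $\OO$ \emph{satisfies gluing} if
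$\mathcal F(\Sigma_L)\otimes_{\mathcal F(A)}\mathcal F(\Sigma_R)\to\mathcal F(\Sigma)$
is always an equivalence.
\end{definition}

Let $\Sect_{2n}$ be the $\infty$-category of $2n$-dimensional Liouville sectors \cite{GPS1,GPS2,LST}, in which, as in \cite{SZ}, morphisms are composed of inclusions and deformations. We present it by the simplicial space of chains of inclusions $X_0\subset\dots\subset X_p$, where a $q$-simplex in the space of chains is a smooth family over $\Delta^q$. We present $\OO$ in the same way. Sectors may have corners, and as usual are identified with their roundings \cite[\S12]{GPS2}. The category $\Sect^\N=\prod_n\Sect_{2n}$ has the product $(X\times Y)_n=\coprod_{a+b=n}X_a\times Y_b$.

\begin{theorem}[\cite{SZ}]\label{thm:functor}
There is a symmetric monoidal functor $\Sym:(\OO,\sqcup)\to(\Sect^\N,\times)$, $\Sigma\mapsto(\Sym^{(n)}\Sigma)_n$, whose values are Weinstein sectors. If $\Sigma$ has no boundary, $\Sym^{(n)}\Sigma$ is the ordinary symmetric power $\Sym^n\Sigma$ with a Stein structure of finite type.
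\end{theorem}

A gluing configuration has a bar construction $[p]\mapsto\Sigma_L\sqcup A^{\sqcup p}\sqcup\Sigma_R$, augmented to $\Sigma$. Applying $\Sym^{(n)}$ to its $p$-th term gives the disjoint union, over $0\le k_0\le\dots\le k_p\le n$, of
\[
\mathcal B(k_0,\dots,k_p)=\Sym^{(k_0)}\Sigma_L\times\Sym^{(k_1-k_0)}A\times\dots\times\Sym^{(k_p-k_{p-1})}A\times\Sym^{(n-k_p)}\Sigma_R .
\]
Face maps omit an index. Degeneracies repeat an index, and are isomorphisms onto the corresponding summands because $\Sym^{(0)}A$ is a point. We regard a subset $J\subset\{0,\dots,n\}$ as an increasing sequence, and put $\mathcal B(\emptyset)=\Sym^{(n)}\Sigma$.

\begin{theorem}[\cite{SZ}]\label{thm:cover}
For every gluing configuration, $\Sym^{(n)}\Sigma$, with a suitable Liouville form and with its corners rounded, has a Weinstein sectorial cover $U_0\cup\dots\cup U_n$ with the following property. There is a homotopy coherent morphism of diagrams
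\[
U_J:=\bigcap_{k\in J}U_k\longrightarrow\mathcal B(J),\qquad J\subset\{0,\dots,n\},
\]
each term of which is deformation equivalent to an isomorphism.
\end{theorem}

The proof has three steps. (1) We smooth the potential $\sum\phi(z_i)$ by maximizing over all ways of grouping the points into small blocks $B$, with a reward proportional to $|B|^2$ for each block. The reward is strictly convex, so a best grouping never separates colliding points. (2) We smooth the condition that all points lie on one side of an arc by maximizing over subsets $T$, with the reward $|T|^2$. For the same reason, the result depends only on centers of mass, in which the Liouville form is that of a cotangent bundle. (3) We cut $n+1$ parallel gaps in $A$. By the pigeonhole principle there is a $k$ such that the $k$-th gap has $k$ points on its left and $n-k$ on its right.

\begin{remark}
The only earlier proof we know is that of \cite{SZ}. We use none of its lemmas, but we keep two of its ideas: cutting along functions of centers of mass, and staggering the cuts. Also, before smoothing, the inequalities behind \eqref{eq:rho} are rescalings of its box inequalities. The main new ingredient is formula \eqref{eq:Phi}. It replaces the theory of clustering rules \cite[\S2]{SZ} and the two inductive constructions of potentials in \cite[\S3]{SZ}, which follow Perutz \cite{Perutz} in using the theorems of Richberg and Varouchas \cite{Richberg,Varouchas}. In addition, our cuts lie in disjoint strips and so involve disjoint sets of variables. Hence we need no box decomposition, no transversality argument and no construction of commuting vector fields. For $n=2$, a different sectorial decomposition was found earlier by Dai \cite{Dai}.
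\end{remark}

For the algebraic consequence we use the same Floer-theoretic foundations and coefficients as \cite{SZ}. Write $\Fuk(X)$ for the stable presentable category of modules over the wrapped Fukaya category. Functoriality, deformation invariance and the K\"unneth theorem \cite{GPS1,GPS2,LST} make $\Fuk$ a symmetric monoidal functor on Weinstein sectors, taking disjoint unions to direct sums. Sectorial descent \cite[Theorem 1.35]{GPS2} states that for a Weinstein sectorial cover $X=\bigcup U_k$, the map $\colim_{J\ne\emptyset}\Fuk(U_J)\to\Fuk(X)$ is an equivalence.

\begin{theorem}[\cite{SZ}]\label{thm:gluing}
The functor $\Sigma\mapsto\bigoplus_n\Fuk(\Sym^{(n)}\Sigma)$, valued in $\N$-graded stable presentable linear categories, satisfies gluing.
\end{theorem}

\begin{proof}
The relative tensor product is the colimit of the bar construction. Its degree $n$ part is therefore the colimit of $\Fuk\circ\,\mathcal B$ over $(\Delta_{/[n]})^{op}$. This diagram inverts degeneracies, so it is pulled back from the poset of nonempty subsets along the functor taking a sequence to its image. That functor is left adjoint to the inclusion of subsets, so its opposite is cofinal. The colimit is thus $\colim_{J\neq\emptyset}\Fuk(\mathcal B(J))$. By Theorem \ref{thm:cover} and descent, its map to $\Fuk(\Sym^{(n)}\Sigma)$ is an equivalence.
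\end{proof}

\noindent{\bf Notation.}
For $\bz=(z_1,\dots,z_n)$ and $B\subset\{1,\dots,n\}$, we put $\bz_B=(z_i)_{i\in B}$. A function on $\Sym^n\Sigma$ and its pullback to $\Sigma^n$ have the same name, but unless we say otherwise, smooth means smooth on the complex manifold $\Sym^n\Sigma$. We write $\phi_n(\bz)=\sum\phi(z_i)$, and abbreviate plurisubharmonic to psh. With $d^c\phi=\phi_x\,dy-\phi_y\,dx$, a strictly psh function $\phi$ gives a Liouville form $\lambda=d^c\phi$, whose Liouville field $Z$ is the K\"ahler gradient of $\phi$. For $\phi=y^2/2$ on $\C=T^*\R$, this is $\lambda=-y\,dx$ and $Z=y\partial_y$.

\section{K\"ahler potentials}

\subsection{Recollections on the regularized maximum}

Fix a smooth even probability density supported in $[-\frac18,\frac18]$. Throughout, the symbols $t_a$ denote independent random variables with this density, and $\E$ denotes expectation. The following is a variant of the regularized maximum \cite[Lemma I.5.18]{Demailly}, in which each summand is perturbed separately.

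\begin{lemma}\label{lem:max}
Let $u_a$ be finitely many smooth functions, and let $\mathcal P$ be a nonempty family of sets of indices. Put $u_P=\sum_{a\in P}u_a$ and
\[
u=\E\max_{P\in\mathcal P}\sum_{a\in P}(u_a+t_a).
\]
Then $u$ is a smooth function of the $u_a$, and $u\ge\max_P u_P$. At each point $du$ is the average of the $du_P$, weighted by the probability that $P$ attains the maximum. If every $u_P$ is strictly psh, so is $u$.
\end{lemma}

\begin{proof}
As a function of the $u_a$, it is the convolution of a convex function with a smooth density of mean zero. This gives the first two claims. Ties have probability zero, which gives the third. Maxima and averages of psh functions are psh, and strictness follows by first subtracting a small multiple of $\|\cdot\|^2$ in a chart.
\end{proof}

We call $P$ \emph{optimal} at a point if it attains the maximum there for some values $|t_a|\le\frac18$. Discarding sets that are not optimal does not change $u$.

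\subsection{Potentials on surfaces}

Take a compact truncation of an object of $\OO$, with finitely many disjoint arcs running from rim to rim, among them all the sides. A \emph{standard Stein structure} is a complex structure together with a strictly subharmonic function $\phi$ equal to $\half$ on the rim, subject to one condition. Each arc is the line $x=0$ in a holomorphic chart $\{|x|<w,\ |y|\le1\}$ on which $\phi=y^2/2$. For a side, the chart is the half $x\le0$. The width $w$ may be decreased at will.

\begin{lemma}\label{lem:surface}
The space of standard Stein structures is weakly contractible.
\end{lemma}

\begin{proof}
The choices of charts and of a complex structure agreeing with them form a contractible space. For each choice the admissible $\phi$ form a convex set, possibly empty. Stretching the charts in the $x$ direction is a homotopy of these choices, along which any given $\phi$ extends by $y^2/2$. So it suffices to show that a compact family of choices admits a family of functions $\phi$ after enough stretching.

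Cut along the arcs, and attach half-infinite strips $|y|\le1$ to all the resulting sides. Choose a function $f$ equal to $\half$ on the rim and to $y^2/2$ on the strips, and an area form $\mu$ equal to $dx\wedge dy$ on the strips. Every component has a rim and the strips have bounded width, so the Dirichlet Laplacian is invertible. Hence there is a unique decaying solution of $dd^cv=\mu-dd^cf$ vanishing on the rim. It is harmonic on the strips, so it decays exponentially with all derivatives. If we cut off $v$ far enough out, $f+v$ stays strictly subharmonic, and the pieces glue to give $\phi$ on the stretched surface.
\end{proof}

By the Hopf lemma $Z$ points outward along the rim. From now on $\Sigma$ denotes the Liouville completion, in which the charts become \emph{strips} $\{|x|<w\}\subset\C$. Extend $\phi$ to an exhausting function, with $Z\phi>0$ on the added ends and $\phi=y^2/2$ on the strips. This is a convex choice. The equation $d^c\phi=\lambda$ then extends the complex structure over the ends, since $d\phi\wedge\lambda=(Z\phi)\,d\lambda>0$ there.

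Next we need a smooth potential for $m$ points that are all close together. For a tuple in $\C$ with center of mass $c$, put
\[
V(\bz)=\sum_i|z_i-c|^2=\min_{a\in\C}\sum_i|z_i-a|^2=\frac1m\sum_{i<j}|z_i-z_j|^2 .
\]

\begin{lemma}\label{lem:psi}
There are smooth strictly psh germs $\psi_m$ along the small diagonal $\Sigma\subset\Sym^m\Sigma$, with $\psi_1=\phi$, such that:
\begin{enumerate}
\item in any local coordinate, $\phi_m-\psi_m=\phi_{z\bar z}(z_1)\,V(\bz)+O(\diam(\bz)^3)$;
\item in the strips, $\phi_m-\psi_m$ is invariant under translation.
\end{enumerate}
The set of such germs is convex.
\end{lemma}

\begin{proof}
Convexity is clear, and the last formula for $V$ shows that (1) does not depend on the coordinate. In a chart, $c$ and the power sums $e_k=\sum(z_i-c)^k$, $2\le k\le m$, are holomorphic coordinates on $\Sym^m\Sigma$, and the small diagonal is $\{e=0\}$. Put
\[
\psi^0=m\phi(c)+\Re\big(\phi_{zz}(c)\,e_2\big),\qquad Q=\sum_{k=2}^m|e_k|^2 .
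\]
Then $\psi^0$ satisfies (1) by Taylor's formula, and $Q=O(\diam(\bz)^4)$. Patch each of these by a partition of unity, using only the strip charts near the arcs, and put $\psi_m=\psi^0+KQ$.

On the diagonal $\psi^0$ restricts to $m\phi$, so its Levi form is positive along the diagonal. The Levi form of $Q$ there is semipositive, with kernel the tangent space of the diagonal. So $\psi_m$ is strictly psh near the diagonal if the positive function $K$ is large enough. In the strips $\psi^0=\frac m2(\Im c)^2-\frac14\Re e_2$, so after narrowing them we may take $K=1$ there. This gives (2).
\end{proof}

A \emph{model} of a surface with arcs is a standard Stein structure, an extension of $\phi$, and a choice of the $\psi_m$. We have shown that the space of models is weakly contractible.

\subsection{A closed formula on symmetric powers}

Fix a model, an integer $n$ and a compact sublevel set of $\phi_n$. All statements below concern this set, and hold for all sufficiently small $\epsilon>0$. Constants are uniform in compact families of models. Define
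\begin{equation}\label{eq:Phi}
\Phi(\bz)=\E\max_P\sum_{B\in P}\Big(\psi_{|B|}(\bz_B)+\epsilon^4\big(|B|^2+t_B\big)\Big).
\end{equation}
Here there is one variable $t_B$ for each nonempty $B\subset\{1,\dots,n\}$. The maximum is over the partitions $P$ of $\{1,\dots,n\}$ that are \emph{admissible} at $\bz$, meaning that $\diam(\bz_B)\le\epsilon$ for every block. Since the $t_B$ are identically distributed, $\Phi$ is symmetric.

\begin{example}
For two points in a strip, $\phi_2=(\Im c)^2-\frac14\Re e_2+\frac14|e_2|$. Near its vertex, the cone $\frac14|e_2|$ is replaced by a regularized maximum of $\frac14|e_2|+2\epsilon^4$ and $|e_2|^2+4\epsilon^4$.
\end{example}

The next proof uses the move familiar from $k$-means clustering: reassign one point and keep the centers fixed.

\begin{lemma}\label{lem:exchange}
The blocks of an optimal partition have diameter $O(\epsilon^2)$. If $\dist(z_i,z_j)\le\epsilon^3$, then $i$ and $j$ lie in the same block.
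\end{lemma}

\begin{proof}
Fix the $t_B$, write $h(P)$ for the sum in \eqref{eq:Phi}, and let $P$ maximize it. Comparison with the partition into singletons gives $\sum_{B\in P}(\phi_{|B|}-\psi_{|B|})(\bz_B)\le O(\epsilon^4)$. By Lemma \ref{lem:psi}(1) each term is at least a positive constant times $\diam(\bz_B)^2$. This proves the first claim.

Suppose that $\dist(z_i,z_j)\le\epsilon^3$, with $i\in B$, $j\in B'$ and $B\ne B'$. Obtain $P'$ from $P$ by moving $i$ to $B'$, and $P''$ from $P$ by moving $j$ to $B$. A block that becomes empty contributes zero. Both partitions are admissible, as $\diam(\bz_{B\cup B'})=O(\epsilon^2)$. We estimate $h(P')+h(P'')-2h(P)$.

The terms $|B|^2$ contribute exactly $4\epsilon^4$. The random terms, at most eight in number, contribute at least $-\epsilon^4$. For the rest, take a coordinate with $\phi_{z\bar z}(z_i)=1$. On each block involved, $\psi_m=\phi_m-V+O(\epsilon^6)$, and the terms $\phi_m$ cancel. Let $c,c'$ be the centers of $\bz_B,\bz_{B'}$. Using these old centers to bound $V$ on the new blocks, we see that the two changes in $\sum V$ add up to at most
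\[
|z_i-c'|^2-|z_i-c|^2+|z_j-c|^2-|z_j-c'|^2=2\Re\big((z_i-z_j)\overline{(c-c')}\big)=O(\epsilon^5).
\]
So $h(P')+h(P'')-2h(P)\ge3\epsilon^4-O(\epsilon^5)>0$, contradicting the choice of $P$.
\end{proof}

\begin{proposition}\label{prop:Phi}
The function $\Phi$ is smooth and strictly psh on $\Sym^n\Sigma$. Moreover:
\begin{enumerate}
\item on $\Sigma^n$, the $C^1$ norm of $\Phi-\phi_n$ is $O(\epsilon)$;
\item if every point of $\bz'$ is more than $\epsilon$ from every point of $\bz''$, then $\Phi(\bz',\bz'')=\Phi(\bz')+\Phi(\bz'')$;
\item for configurations in a strip, $\Phi-\phi_n$ is invariant under translation.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\bz$. Let $\mathcal P$ consist of the partitions that do not separate equal points of $\bz$ and whose blocks have diameter at most $\epsilon/2$ at $\bz$. Near $\bz$ these are all admissible, and by Lemma \ref{lem:exchange} they include all optimal partitions. So near $\bz$ we may maximize over the fixed family $\mathcal P$. For $P\in\mathcal P$ the $\bz_B$ have disjoint supports, so $\prod_{B\in P}\Sym^{|B|}\Sigma\to\Sym^n\Sigma$ is a local biholomorphism at $(\bz_B)_B$. Hence each $\psi_{|B|}(\bz_B)$ is smooth on $\Sym^n\Sigma$, and their sum over $P$ is strictly psh. Now apply Lemma \ref{lem:max} to $\epsilon^{-4}\Phi$.

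The same lemma gives (1), because $\phi_m-\psi_m$ is smooth on $\Sigma^m$ and vanishes to second order on the diagonal. In (2), an admissible partition is a pair of admissible partitions, so the maximum is a sum of two maxima. Finally (3) follows from Lemma \ref{lem:psi}(2).
\end{proof}

The \emph{clusters} of $\bz$ are the classes of the equivalence relation generated by $\dist(z_i,z_j)\le\epsilon$. They divide every configuration near $\bz$ into groups as well. For each cluster $C$ of $\bz$ lying in a strip, let $X_C+iY_C$ be the center of mass of its group.

\begin{corollary}\label{cor:split}
Near $\bz$, the $X_C+iY_C$ and some further functions $v$ form holomorphic coordinates in which
\begin{equation}\label{eq:split}
\Phi=\sum_C\frac{|C|}2\,Y_C^2+\Phi'(v).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:Phi}(2) it suffices to treat one cluster, of $m$ points in a strip. Take $v=(e_2,\dots,e_m)$. Both $\Phi-\phi_m$ and $\phi_m-\frac m2Y^2$ are translation invariant, hence are functions of $v$.
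\end{proof}

\section{Sectorial covers of symmetric powers}

Fix a model whose strips are disjoint. Choose $\Lambda$ exceeding every critical value of $\phi_n$ on $\Sigma^n$ by at least $2$, and define $\Phi$ on $\{\phi_n\le\Lambda+2\}$. By Proposition \ref{prop:Phi}(1), on $\Sigma^n$ we have
\begin{equation}\label{eq:outward}
|\Phi-\phi_n|<\tfrac1{10},\qquad\text{and}\qquad d\Phi(\nabla\phi_n)>0\ \text{ where }\ \phi_n\ge\Lambda-1 .
\end{equation}
A critical point on $\Sym^n\Sigma$ lifts to a critical point on $\Sigma^n$, so $\Phi$ has no critical values $\ge\Lambda$. We put
\[
M=\{\Phi\le\Lambda\}\subset\Sym^n(\Sigma\setminus\partial\Sigma),\qquad\lambda=d^c\Phi .
\]
The Liouville field $Z$ points outward along $\Phi=\Lambda$.

\subsection{Boundary functions}

Call a smooth function on $M$ \emph{horizontal} if, near each $\bz$, it depends only on the coordinates $X_C$ of Corollary \ref{cor:split}. These play the role of the center of mass functions of \cite{SZ}. Call several horizontal functions \emph{independent} if, near each $\bz$, they depend on pairwise disjoint sets of the $X_C$.

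Let $\gamma$ be a side, with half strip $-w<x\le0$. Define
\begin{equation}\label{eq:rho}
\rho_\gamma(\bz)=\E\max_T\Big(\frac1\epsilon\sum_{i\in T}x_i+|T|^2+t_T\Big).
\end{equation}
Here $T$ runs over the sets of indices of points in the half strip, and $T=\emptyset$ contributes exactly $0$.

\begin{lemma}\label{lem:rho}
The $\rho_\gamma$ are independent horizontal functions. We have $\rho_\gamma\ge0$, and $\rho_\gamma\ge1+x_i/\epsilon$ for each point in the half strip. If no point is within $2n\epsilon$ of $\gamma$, then $\rho_\gamma=0$. Where $\rho_\gamma>0$, we have $d\rho_\gamma\ne0$.
\end{lemma}

\begin{proof}
Fix the $t_T$, write $h(T)$ for the expression in parentheses, and let $T$ maximize it. For $i\in T$, the inequality $h(T)\ge h(T\setminus i)$ gives $x_i>-2n\epsilon$. So points farther from $\gamma$ play no role. For $i\in T$ and $j\notin T$,
\[
0\ \ge\ h(T\cup j)+h(T\setminus i)-2h(T)\ \ge\ \frac{x_j-x_i}\epsilon+2-\frac12 ,
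\]
so $x_i-x_j\ge\frac32\epsilon$. Hence at all configurations near a given $\bz$, every optimal $T$ is a union of clusters of $\bz$. For such $T$ we have $\sum_{i\in T}x_i=\sum_{C\subset T}|C|X_C$. By Lemma \ref{lem:max}, $\rho_\gamma$ is a smooth function of the $X_C$ belonging to the strip of $\gamma$, and it satisfies the lower bounds. Its derivative under simultaneous translation of these $X_C$ is $\epsilon^{-1}$ times the expected size of the maximizing $T$. This is positive unless $\rho_\gamma=0$.
\end{proof}

\subsection{Recollections on Liouville sectors}

We follow \cite[\S12]{GPS2}. Hypersurfaces $H_k$, cylindrical at infinity, form a \emph{sectorial collection} if their characteristic foliations are symplectically orthogonal where they meet, and there are functions $I_k$ near $H_k$ with the following properties. They satisfy $ZI_k=I_k$ near infinity and $\{I_k,I_l\}=0$, and $dI_k$ is nonzero on the characteristic foliation of $H_k$ and zero on that of $H_l$ for $l\ne k$. The faces of a sector with corners are required to form such a collection. A cover of a sector $X$ is \emph{sectorial} if $\partial X$ and the frontiers of its members do.

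A sectorial collection divides $X$ into strata, and the symplectic reduction of each closed stratum is a sector with corners. The collection, or the cover, is \emph{Weinstein} if the convexifications of all these reductions are Weinstein up to deformation. A sector $X$ is Weinstein if the collection $\{\partial X\}$ is.

The \emph{convexification} attaches $F\times(\text{half plane})$ to a face with reduction $F$ \cite[\S2]{GPS1}. Suppose the faces have collars $(F\times T^*(-\delta,0],\ \lambda_F-p\,dq)$, compatibly at the corners. Up to deformation, one then convexifies by adding $s\,d(\chi(q)p)$ to the Liouville form on each collar and completing. Here $\chi$ is a cutoff equal to $1$ near $q=0$, and $s>0$ is small. The new Liouville field on the second factor is $s\chi\,\partial_q+(1-s\chi')p\,\partial_p$, and its flow through $q=0$ sweeps out the half plane.

\subsection{Sectorial collections}

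\begin{lemma}\label{lem:sectorial}
Let $r_1,\dots,r_b$ be independent horizontal functions on $M$, each with $\half$ as a regular value. Suppose that $W=\{r_1,\dots,r_a\le\half\}$ is compact, where $a\le b$. Then $W$ completes to a sector with corners, in which the $H_k=\{r_k=\half\}$, $1\le k\le b$, complete to a sectorial collection.
\end{lemma}

\begin{proof}
Near $H_k$ put $I_k=-\lambda(\nabla r_k)/|\nabla r_k|^2$, using the K\"ahler metric. In the coordinates \eqref{eq:split}, with $p_C=|C|Y_C$, the metric is a product, and
\[
\lambda=-\sum p_C\,dX_C+d^c\Phi',\qquad Z=\sum p_C\,\partial_{p_C}+Z' .
\]
Thus $I_k$ is the fiberwise linear function on the cotangent factor given by the vector field $\nabla r_k/|\nabla r_k|^2$ on its base. It involves only the clusters that $r_k$ involves. Therefore
\begin{equation}\label{eq:brackets}
Zr_k=0,\qquad ZI_k=I_k,\qquad\{r_k,r_l\}=\{I_k,I_l\}=0,\qquad\{r_k,I_l\}=\delta_{kl}.
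\end{equation}
The $H_k$ are transverse by independence, and $Z$ is tangent to them and outward along $\Phi=\Lambda$. So we may complete $W$ along $\Phi=\Lambda$ and extend $r_k,I_k$ homogeneously, which preserves \eqref{eq:brackets}. The characteristic foliation of $H_k$ is spanned by the Hamiltonian field of $r_k$, so \eqref{eq:brackets} gives all the required conditions.
\end{proof}

For a set $J$ of indices, let $F_J=\{r_k=\half,\ I_k=0\ \text{ for }k\in J\}$ in the completion. By \eqref{eq:brackets}, the Hamiltonian flows of these $r_k$ and $I_k$ commute. They identify a neighborhood of $\bigcap_{k\in J}H_k$ with the product of $F_J$ and the cotangent bundle of a cube, with $\lambda=\lambda|_{F_J}-\sum_{k\in J}I_k\,dr_k$. So $F_J$ is the symplectic reduction, and all faces have collars of the form above.

\subsection{The Weinstein property}

\begin{proposition}\label{prop:weinstein}
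The collection in Lemma \ref{lem:sectorial} is Weinstein.
\end{proposition}

\begin{proof}
A closed stratum is given by $r_k=\half$ for $k$ in some set $J$, and $\sigma_k(r_k-\half)\le0$ for $k\notin J$, with signs $\sigma_k$. Its reduction is the completion of its intersection $F$ with $F_J\cap M$, a compact symplectic manifold with corners. The field $Z$ is tangent to $F$. It points outward along the face $\Phi=\Lambda$ and is tangent to the other faces.

For a $1$-form $\beta$ on $F$, the Liouville field of $\lambda+s\beta$ is $Z+sZ_\beta+O(s^2)$, with $Z_\beta$ linear in $\beta$. Call $\beta$ \emph{outward} if $Z_\beta$ points strictly outward along those other faces. Then $(F,\lambda+s\beta)$, with corners rounded, is a Liouville domain for small $s>0$. The outward forms make up a convex set, so the deformation class of this domain does not depend on $\beta$. The outward form $\beta=d\sum_{k\notin J}\sigma_k\chi(r_k-\half)I_k$ shows that it is the convexification.

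Now take $\beta=d^cG$, where $G=\sum_{k\notin J}\sigma_kr_k$. For small $s$ the function $\Phi+sG$ is strictly psh near $W$. Let $Z_s$ be its K\"ahler gradient. In \eqref{eq:split}, the variables of $r_k$ and $I_k$ for $k\in J$ still split off with their old potential, so $Z_s$ is tangent to $F$. The $X$ directions are still orthogonal to the $Y$ and $v$ directions, so $Z_s(\sigma_kr_k)=s|dr_k|^2$ in the new metric for $k\notin J$. Thus $\beta$ is outward. The convexification is therefore the completion of a domain whose Liouville field is the gradient of $f=(\Phi+sG)|_F$ for the induced metric.

It remains to make $f$ Morse, which we do as in \cite{Cieliebak}. If $\omega$ is the symplectic form of this domain, its Liouville form is $\iota_{\nabla f}\omega$. For a Morse function $f'$ that is $C^2$-close to $f$, the form $\iota_{\nabla f'}\omega$ is a $C^1$-close Liouville form. Its Liouville field is the image of $\nabla f'$ under an endomorphism close to the identity, so it is gradient-like for $f'$. Finally, extend $f'$ to an exhausting function on the completion, increasing along the flow.
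\end{proof}

\subsection{Proofs of Theorems \ref{thm:functor} and \ref{thm:cover}}

\begin{definition}\label{def:sym}
$\Sym^{(n)}\Sigma$ is the completion of $\{\bz\in M:\ \rho_\gamma(\bz)\le\half\text{ for every side }\gamma\}$.
\end{definition}

By Lemma \ref{lem:rho}, all points of such a configuration are at least $\epsilon/2$ from the sides. So this set is compact, and its completion is a sector with corners by Lemma \ref{lem:sectorial}. By \eqref{eq:outward}, two choices of $\Lambda$ give the same completion once $\epsilon$ is small.

The corners can be rounded explicitly. Write $\rho=(\rho_\gamma)_\gamma$. Let $N(\rho)\ge\max_\gamma\rho_\gamma$ be homogeneous of degree one and smooth for $\rho\neq0$. Where $N(\rho)=\half$, Euler's identity gives a side $\gamma$ with $\rho_\gamma>0$ and $\partial_\gamma N\ne0$. So $\half$ is a regular value, by Lemma \ref{lem:rho}. Fix a smooth nondecreasing function $\kappa$ that is the identity near $\half$ and locally constant outside $[\frac13,\frac23]$. Lemma \ref{lem:sectorial} and Proposition \ref{prop:weinstein} apply to $\kappa(N(\rho))$, so
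\begin{equation}\label{eq:round}
\{N(\rho)\le\half\}\ \text{ completes to a Weinstein sector with smooth boundary.}
\end{equation}
For $N$ close to the maximum, this is the rounding of $\Sym^{(n)}\Sigma$. Linear interpolation between choices of $N$ deforms these sectors into one another. If $N_0\ge N_1$, it deforms the inclusion of the first sector in the second to the identity.

\begin{proof}[Proof of Theorem \ref{thm:functor}]
The sectors are Weinstein by \eqref{eq:round}.

\emph{Inclusions.} Let $\Sigma'\subset\Sigma$ be a morphism. Take a model of $\Sigma$ whose arcs include the sides of $\Sigma'$, and restrict it to $\Sigma'$. For small $\epsilon$, formula \eqref{eq:Phi} for $\Sigma'$ is the restriction of that for $\Sigma$. The points of $\Sigma'$ within $2n\epsilon$ of a side $\gamma$ of $\Sigma$, if there are any, lie in the half strip of a single parallel side $\gamma'$ of $\Sigma'$, whose coordinate satisfies $x'\ge x$. Since \eqref{eq:rho} is monotone in the $x_i$, we get $\rho_\gamma\le\rho_{\gamma'}$. So the inclusion of configurations completes to an inclusion $\Sym^{(n)}\Sigma'\subset\Sym^{(n)}\Sigma$. This is compatible with composition, and is uniform in compact families, including those in which $\gamma'$ moves onto $\gamma$.

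\emph{Products.} Let $\Sigma=\Sigma'\sqcup\Sigma''$. On $\Sym^a\Sigma'\times\Sym^b\Sigma''$ the potential is a sum, by Proposition \ref{prop:Phi}(2), and each $\rho_\gamma$ depends on one factor. For large $\Lambda$ the compact set defining $\Sym^{(n)}\Sigma$ contains the products of those defining the factors. By \eqref{eq:outward} for the factors, every backward Liouville trajectory enters one of these products. Hence
\[
\Sym^{(n)}(\Sigma'\sqcup\Sigma'')=\coprod_{a+b=n}\Sym^{(a)}\Sigma'\times\Sym^{(b)}\Sigma'' .
\]
The identification is induced by union of configurations, so it is natural, associative and symmetric.

\emph{Choices.} Let $\OO_p$ be the space of chains $\Sigma_0\subset\dots\subset\Sigma_p$. Let $\widetilde\OO_p$ be the space of chains together with a model of $\Sigma_p$ whose arcs are the sides of all the $\Sigma_i$. Restriction and disjoint union make $\widetilde\OO_\bullet\to\OO_\bullet$ a symmetric monoidal map of simplicial spaces. It is a levelwise weak equivalence. Indeed, pushing the sides of $\Sigma_i$ inward by $(p-i)\delta$, for small $\delta$, deforms any compact family in either space into the subspace where all sides are disjoint. There, families of chains are locally trivial by isotopy extension, and the fibers are spaces of models, which are weakly contractible.

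For each $n$ and each family of chains with models over a simplex, we have constructed a family of chains of sectors, depending smoothly on $\epsilon$ in some interval $(0,\epsilon_0)$. So we have a symmetric monoidal map from $\widetilde\OO_\bullet$ to the variant of $\Sect^\N$ in which every family depends on a further parameter $\epsilon$ and is taken as a germ at $0^+$. Intervals are contractible and filtered colimits preserve weak equivalences, so this variant is equivalent to $\Sect^\N$ through the constant germs. Inverting the two equivalences gives the functor.

\emph{Surfaces without boundary.} Here $\Sym^{(n)}\Sigma$ is the completion of $M$. For $k\ge0$ let $\Phi_k$ be a potential \eqref{eq:Phi} on $\{\phi_n\le\Lambda+k+2\}$ satisfying \eqref{eq:outward}, with $\Phi_0=\Phi$. Put
\[
u_k=3^k(\Phi_k-\Lambda-k),\qquad\Psi=\E\max_k\,(u_k+t_k),
\]
where the maximum is over those $k$ for which $u_k$ is defined. At the edge of its domain $u_k<2.1\cdot3^k$, while $u_{k+1}>2.7\cdot3^k$, so $k$ is not optimal there. Also $u_k\to-\infty$ locally uniformly, and near $M$ only $k=0$ is optimal. Thus $\Psi$ is a smooth exhausting strictly psh function on $\Sym^n\Sigma$, equal to $\Phi-\Lambda$ near $M$. By \eqref{eq:outward} and Lemma \ref{lem:max} it has no critical points outside $M$. Composing with a convex function outside $M$ makes its Liouville field complete \cite[Chapter 2]{CE}. This exhibits the Stein manifold $\Sym^n\Sigma$ as the completion of $M$.
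\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $\pi:\Sigma\to[-1,1]$ be the projection to the base on $A$, extended by $-1$ on $\Sigma_L\setminus A$ and by $1$ on $\Sigma_R\setminus A$. Choose $-1<a_0<b_0<\dots<a_n<b_n<1$, and put
\[
L_k=\pi^{-1}[-1,a_k],\qquad R_k=\pi^{-1}[b_k,1],\qquad S_J=\bigcap_{k\in J}(L_k\sqcup R_k),\qquad S_\emptyset=\Sigma .
\]
For $J=\{k_0<\dots<k_p\}$, the surface $S_J$ is the preimage of $p+2$ intervals, and is a copy of $\Sigma_L\sqcup A^{\sqcup p}\sqcup\Sigma_R$. Omitting $k_i$ fills a gap, which is the $i$-th face map of the bar construction. This identification is coherent, because the spaces of order-preserving embeddings of intervals that define the bar construction have contractible components. So the diagram $\mathcal B$ is represented by a diagram of inclusions: $\mathcal B(J)$ is the part of $\Sym^{(n)}S_J$ with exactly $k$ points in $L_k$ for each $k\in J$. Here we use one model of $\Sigma$ throughout. Its arcs are the sides and the sets $\Gamma_k$ of components of $\pi^{-1}\{a_k,b_k\}$, with pairwise disjoint strips.

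\emph{The sets.} Let $\Omega_k\subset M$ be the open set of configurations with $k$ points in the interior of $L_k$ and $n-k$ in the interior of $R_k$. Regard the arcs of $\Gamma_k$ as sides of $L_k\sqcup R_k$, and put
\[
r_\partial=\sum_{\gamma\subset\partial\Sigma}\rho_\gamma\ \text{ on }M,\qquad r_k=\kappa\Big(\sum_{\gamma\in\Gamma_k}\rho_\gamma\Big)\ \text{ on }\Omega_k .
\]
Near the frontier of $\Omega_k$ some point approaches an arc of $\Gamma_k$, so the last sum exceeds $\frac23$ by Lemma \ref{lem:rho}. Hence $r_k$ extends smoothly to $M$ by the constant $\kappa(1)>\half$. The functions $r_\partial,r_0,\dots,r_n$ are horizontal and have $\half$ as a regular value. They are independent, because they involve different strips. Let $U_\emptyset$ be the completion of $\{r_\partial\le\half\}$, which is the form \eqref{eq:round} of $\Sym^{(n)}\Sigma$ with $N=\sum\rho_\gamma$. Let $U_k\subset U_\emptyset$ be the completion of $\{r_\partial,r_k\le\half\}$.

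\emph{They cover.} Obtain $L_k^-$ and $R_k^-$ from $L_k$ and $R_k$ by deleting the strips of $\Gamma_k$. Then $\Sigma=R_{k-1}^-\cup L_k^-$ for $k\ge1$. Given a configuration, take the least $k\in\{0,\dots,n\}$ such that at least $n-k$ of its points lie in $R_k^-$. If $k>0$, then at most $n-k$ points lie in $R_{k-1}^-$, so at least $k$ lie in $L_k^-$. In every case exactly $k$ points lie in $L_k^-$ and $n-k$ in $R_k^-$. So the configuration is in $\Omega_k$, and $\rho_\gamma=0$ for all $\gamma\in\Gamma_k$, whence $r_k<\half$. Thus the $U_k$ cover $U_\emptyset$. The cover is sectorial by Lemma \ref{lem:sectorial} and Weinstein by Proposition \ref{prop:weinstein}.

\emph{Comparison.} Before completion, $U_J$ and $\mathcal B(J)$ both lie in $\bigcap_{k\in J}\Omega_k$. In terms of the functions $\rho_\gamma$ of the sides of $S_J$, they are given respectively by
\[
\max\Big(\sum_{\gamma\subset\partial\Sigma}\rho_\gamma,\ \max_{k\in J}\sum_{\gamma\in\Gamma_k}\rho_\gamma\Big)\le\half
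\qquad\text{and}\qquad
\max_\gamma\rho_\gamma\le\half .
\]
Since $\rho_\gamma\ge0$, we have $U_J\subset\mathcal B(J)$, and these inclusions commute strictly as $J$ varies. After rounding corners, each is an inclusion between two sectors of the form \eqref{eq:round} with $N_0\ge N_1$. It therefore deforms to an isomorphism.
\end{proof}

\end{document}
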